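\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\X}{{\widehat X}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eqd}{\stackrel{{\rm d}}{=}}
\DeclareMathOperator*{\argmax}{argmax}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Zooming in by rearranging increments]{Zooming in at the supremum of a L\'evy process by rearranging increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the supremum of a L\'evy process $X$ over a finite interval, attained at time $\tau$. Ivanovs proved that if $X$ has a small-time scaling limit $\X$, then $((X_{\tau+t\ep}-M)/a_\ep)_{t\in\R}$ converges, in the mixing sense, to a process built from $\X$ conditioned to stay positive and negative. We give a short proof of this theorem in full generality, monotone limits included. Two rearrangements of the increments of a random walk show that lengthening the time horizon only adds points far below the supremum. Mixing then follows from the strong Markov property at a first passage time. The limit theorem for the discretization error is recovered as a corollary.
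\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When the supremum $M$ of a L\'evy process $X$ over $[0,T)$ is approximated on a fine grid, the error is governed by the shape of the path near the time $\tau$ of the supremum. For a Brownian motion with drift, \cite{AGP} described this shape by two independent three-dimensional Bessel processes. \citet[Thm.~4]{Iv} treated every L\'evy process for which $X_{\ep\,\cdot}/a_\ep$ has a non-trivial limit $\X$ as $\ep\downarrow0$. He showed that
\begin{equation}\label{eq:Z}
Z^\ep:=\big((X_{\tau+t\ep}-M)/a_\ep\big)_{t\in\R}
\end{equation}
converges weakly to a two-sided process $\xi$ whose halves are independent conditioned versions of $\X$, and that the convergence is mixing in the sense of \cite{renyi}.

The original proof passes through convergence of Wiener--Hopf factors, of renewal functions and of $h$-transformed Feller semigroups. It also uses the theorems of \cite{CD05} on conditioned processes, and a Laplace inversion to replace an exponential horizon by a fixed one. The shortest argument that we know of, and the closest to ours, is in \citet[\S4]{IT}, where it is also remarked that the convergence of Markov processes in the original proof needs more justification. That argument couples different horizons by the pathwise construction of \cite{Be93}, in a version based on time-changed stochastic integrals. The result is multivariate, but it does not assert mixing, and it assumes that the limit oscillates. This excludes monotone $\X$, and with it every $X$ of bounded variation with non-zero drift.

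In this paper we prove the whole theorem, see Theorem~\ref{thm:zoom}, from two elementary facts about random walks. First, a walk can be grown by attaching each new increment at its left or right end, in such a way that the new endpoint is never higher than the opposite one. Second, the time that a walk needs to gain the last $K$ units of its maximum is stochastically dominated by the time it needs to exceed $K$. Together they give an explicit bound on the effect of changing the horizon, see Proposition~\ref{prop:key}. The bound controls the path at all times, so monotone limits need no separate analysis. It also allows conditioning on the terminal value $X_T$, which turns out to be enough for mixing.

Both rearrangements are classical. The first is the mechanism of the combinatorial lemma in \citet[\S XII.8]{feller}, which underlies the construction of \cite{Be93}. The second permutes ladder blocks, in the spirit of \cite{tanaka}, whose construction was used for an invariance principle by \cite{CD10}. The plan of comparing a long horizon with a fixed one comes from \cite{IT}. What we add is the combination of the two rearrangements into a bound that is uniform in time, and the route to mixing through first passage.

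Notation and the standard facts that we use are collected in \S\ref{sec:prelim}. The rearrangements are in \S\ref{sec:walk}, and \S\ref{sec:horizon} transfers them to L\'evy processes. The theorem and its application to the discretization error are proved in \S\ref{sec:zoom}. The appendix contains the proofs of two routine lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Path space}
As in \cite{Iv}, paths are c\`adl\`ag functions from $\R$ to the one-point compactification $\R\cup\{\dagger\}$, and they carry the Skorokhod $J_1$ topology. For non-positive paths we read $\dagger$ as $-\infty$. We metrize the state space by
\[\varrho(x,y)=|\sin(\arctan x-\arctan y)|,\qquad \arctan\dagger=-\pi/2.\]
The metric $d$ of \citet[\S2]{whitt} generates the $J_1$ topology and satisfies $d(\omega,\omega')\leq\sup_t\varrho(\omega_t,\omega'_t)\leq1$. In particular, for $K>0$,
\begin{equation}\label{eq:low}
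d(\omega,\omega')\leq 1/K\quad\text{if $\omega$ and $\omega'$ differ only at times where both lie in $[-\infty,-K]$.}
\end{equation}
A \emph{test function} is a real function $f$ on paths with $|f(\omega)-f(\omega')|\leq d(\omega,\omega')$. Test functions are bounded and determine weak convergence.

\subsection{A path seen from its supremum}
For a c\`adl\`ag $y:[0,\infty)\to\R$ and $T>0$ put $\overline y_T=\sup_{t<T}y_t$. We call $t\in[0,T]$ a \emph{time of supremum} if $t<T$ and $y_t=\overline y_T$, or if $t>0$ and $y_{t-}=\overline y_T$. Let $G_T(y)$ be the first such time, and define the path $W_T(y)$ by
\[W_T(y)_t=\begin{cases}y_{G_T(y)+t}-\overline y_T,&0\leq G_T(y)+t<T,\\ \dagger,&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:cont}
Let $y^n\to y$ in the $J_1$ topology on $[0,\infty)$, and let $T_n\to T>0$. Suppose that $y$ is continuous at $T$ and has only one time of supremum in $[0,T]$. Then $\overline{y^n}_{T_n}\to\overline y_T$, $G_{T_n}(y^n)\to G_T(y)$ and $W_{T_n}(y^n)\to W_T(y)$.
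\end{lemma}

The proof is in the appendix. The lemma applies in particular to the step functions $t\mapsto y_{h\lfloor t/h\rfloor}$, which converge to $y$ as $h\downarrow0$ \citep[\S12]{billingsley}.

\subsection{L\'evy processes}
Besides the strong Markov property, we use the following textbook facts about a L\'evy process $Y$ and a fixed $T>0$.
\begin{itemize}
\item The process $(Y_T-Y_{(T-t)-})_{t<T}$ has the law of $(Y_t)_{t<T}$ \citep[Lem.~II.2]{Be96}.
\item If $Y$ is not a (driftless, possibly zero) compound Poisson process, then it a.s.\ has only one time of supremum in $[0,T]$ \citep[Prop.~VI.4]{Be96}. Its paths therefore a.s.\ satisfy the hypotheses of Lemma~\ref{lem:cont}.
\item L\'evy processes converge weakly in the $J_1$ topology if and only if their characteristic exponents converge \citep[Cor.~VII.3.6]{JS}.
\end{itemize}

The zooming-in assumption on $X$ is that
\begin{equation}\label{eq:assumption}
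X^\ep:=(X_{\ep t}/a_\ep)_{t\geq0}\Rightarrow\X\qquad\text{as }\ep\downarrow0,
\end{equation}
for some $a_\ep\downarrow0$ and a L\'evy process $\X$ that is not identically zero. A compound Poisson $X$ would give the limit zero, so it is excluded. Comparing the limits of $X_{u\ep}/a_\ep$ and $X_{u\ep}/a_{u\ep}$ by convergence of types, as in \cite{lamperti}, shows that $\X$ is self-similar. Thus $\X$ is a Brownian motion, a linear drift or a strictly stable process \citep[\S\S13--14]{sato}. It is not compound Poisson, and it is either strictly monotone or oscillating.

\subsection{The limit process}
The laws $\widehat\p^\downarrow$ and $\widehat\p^\uparrow$ of $\X$ conditioned to stay negative and positive are, by definition, the weak limits as $S\to\infty$ of the post-supremum and post-infimum processes of $\X$ on $[0,S)$; see \cite{Be93} and \citet[\S2.6]{Iv}. The process $\xi$ is specified by requiring that
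\[(\xi_t)_{t\geq0}\quad\text{and}\quad(-\xi_{(-t)-})_{t\geq0}\]
be independent, with laws $\widehat\p^\downarrow$ and $\widehat\p^\uparrow$ respectively. If $\X$ oscillates, both halves start at $0$ and have infinite lifetime. If $\X$ is decreasing, then $\xi_t=\X_t$ for $t\geq0$ and $\xi_t=\dagger$ for $t<0$. If $\X$ is increasing, then $\xi_t=-\X_{(-t)-}$ for $t<0$ and $\xi_t=\dagger$ for $t\geq0$.

The proof of Theorem~\ref{thm:zoom} uses this definition only in the following form, which is verified in the appendix. Here $e_q$ is an independent exponential time of rate $q$.

\begin{lemma}\label{lem:xi}
As $q\downarrow0$ we have $W_{e_q}(\X)\Rightarrow\xi$.
\end{lemma}

\section{Two rearrangements of a random walk}\label{sec:walk}

Let $R_k=\zeta_1+\dots+\zeta_k$, where the $\zeta_i$ are i.i.d.\ and $R_0=0$. Write $\overline R_n=\max_{k\leq n}R_k$, and let $\sigma_n$ be the first $k$ with $R_k=\overline R_n$. The $n$-step walk seen from its first maximum is
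\[V^n_j=R_{\sigma_n+j}-\overline R_n\quad\text{for }-\sigma_n\leq j\leq n-\sigma_n,\qquad V^n_j=\dagger\quad\text{otherwise.}\]

\begin{lemma}[Growing at the ends]\label{lem:grow}
For $m\leq n$ there is a random sequence $V$ with $(V,R_n)\eqd(V^n,R_n)$ which agrees with $V^m$ wherever $V^m_j\neq\dagger$, and whose remaining values are at most $\max_{j\leq-\sigma_m}V_j$.
\end{lemma}

\begin{proof}
Start from the list $(\zeta_1,\dots,\zeta_m)$. For $k=m+1,\dots,n$, put $\zeta_k$ at the front of the list if $R_k>0$, and at the back otherwise. The new list has sum $R_k$. By induction it has the law of $(\zeta_1,\dots,\zeta_k)$. Indeed, if $\eta$ is the previous list, then both $(\zeta_k,\eta)$ and $(\eta,\zeta_k)$ have this law; we use the first on the event that its sum is positive, and the second on the event that its sum is not.

Consider the walk whose increments are given by the list. Up to translation, its graph gains one point at each step. If $R_k>0$, this is a new left endpoint, strictly below the right endpoint. If $R_k\leq0$, it is a new right endpoint, not above the left endpoint. In neither case does the first maximum move. Hence the final walk, seen from its first maximum, is an extension $V$ of $V^m$. Each new point is a left endpoint or is not above one, and left endpoints have index at most $-\sigma_m$.
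\end{proof}

\begin{lemma}[Reversing the ladder blocks]\label{lem:ladder}
For $K>0$ and integers $n,\ell\geq0$,
\[\p\Big(\max_{j\leq-\ell}V^n_j\geq-K\Big)\leq\p(\overline R_\ell\leq K).\]
\end{lemma}

\begin{proof}
Cut $\zeta_1,\dots,\zeta_{\sigma_n}$ into blocks at the times when the walk reaches a strict new maximum. Reverse the order of the blocks, leaving each block intact and leaving the increments after $\sigma_n$ in place. Within a block, the walk exceeds its starting level at the last step and not before, so the new walk has the same blocks. The map is therefore an involution of $\R^n$. On each of finitely many pieces it is a fixed permutation of the coordinates, so it preserves the law of $(\zeta_1,\dots,\zeta_n)$.

Let $k$ be the first time with $R_k\geq\overline R_n-K$. It is either $0$ or the end of a block. On the event in question $k\leq\sigma_n-\ell$, so the blocks after time $k$ have total length at least $\ell$ and total height at most $K$. In the new walk these blocks come first. It therefore does not exceed $K$ during its first $\ell$ steps.
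\end{proof}

\section{Changing the time horizon}\label{sec:horizon}

\begin{proposition}\label{prop:key}
Let $Y$ be a L\'evy process that is not compound Poisson. Let $0<S\leq T$ and $s,K>0$, and put
\[p(Y,S)=\p(G_S(Y)\leq s)+\p(\overline Y_s\leq K).\]
For every test function $f$ and every continuous $g:\R\to[-1,1]$,
\begin{equation}\label{eq:key}
\big|\e\big[\{f(W_T(Y))-f(W_S(Y))\}\,g(Y_T)\big]\big|\leq 1/K+p(Y,S).
\end{equation}
Moreover, $\p(\sup_{|t|>S}W_T(Y)_t>-K)\leq p(Y,S)$.
\end{proposition}

\begin{proof}
Take $R_k=Y_{kh}$, and let $\ell,m,n$ be the integer parts of $s/h,S/h,T/h$. Identify a sequence $(V_j)$ with the path $t\mapsto V_{\lfloor t/h\rfloor}$. Let $V$ be given by Lemma~\ref{lem:grow}. If $\sigma_m\geq\ell$, then wherever $V$ differs from $V^m$ it is at most $\max_{j\leq-\ell}V_j$. By Lemma~\ref{lem:ladder}, all these values are below $-K$ except on an event of probability at most
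\[p_h=\p(\sigma_m<\ell)+\p(\overline R_\ell\leq K).\]
Using \eqref{eq:low} and $(V,R_n)\eqd(V^n,R_n)$, we obtain
\[\big|\e[\{f(V^n)-f(V^m)\}g(R_n)]\big|\leq1/K+p_h,\qquad \p\Big(\max_{|j|>m}V^n_j>-K\Big)\leq p_h.\]

Now let $h\downarrow0$. By Lemma~\ref{lem:cont}, almost surely
\[(V^n,V^m,h\sigma_m,\overline R_\ell,R_n)\to(W_T(Y),W_S(Y),G_S(Y),\overline Y_s,Y_T).\]
Hence $\limsup p_h\leq p(Y,S)$, and \eqref{eq:key} follows. If $W_T(Y)_t>-K$ for some $|t|>S$, then $t$ can be chosen to be a continuity point, and so $\max_{|j|>m}V^n_j>-K$ for all small $h$. Fatou's lemma gives the last claim.
\end{proof}

\section{Zooming in at the supremum}\label{sec:zoom}

\begin{theorem}[\citealp{Iv}]\label{thm:zoom}
Let the L\'evy process $X$ satisfy \eqref{eq:assumption}, and let $T>0$. Put $M=\overline X_T$ and $\tau=G_T(X)$, and define $Z^\ep$ by \eqref{eq:Z}, with $X$ set to $\dagger$ outside $[0,T)$. Then $Z^\ep\Rightarrow\xi$ as $\ep\downarrow0$. The convergence is mixing, that is, it also holds under $\p(\cdot\mid B)$ for every event $B$ with $\p(B)>0$.
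\end{theorem}

\begin{proof}
We may assume that $\X$ is not decreasing. Otherwise, consider the process equal to $X_{(T-t)-}-X_T$ for $t<T$ and to $-X_t$ for $t\geq T$. It has the law of $-X$, so its limit is increasing. Passing to this process replaces both $Z^\ep$ and $\xi$ by their images under the homeomorphism $\omega\mapsto(\omega_{(-t)-})_{t\in\R}$. From now on, then, $\sup_t\X_t=\infty$ and so $G_S(\X)\to\infty$ a.s.\ as $S\to\infty$.

Fix a test function $f$ with $\e f(\xi)=0$, so that $|f|\leq1$. We must show that
\begin{equation}\label{eq:goal}
\e[f(Z^\ep)L]\to0
\end{equation}
for every integrable random variable $L$. The variables satisfying \eqref{eq:goal} form a closed subspace of $L^1$. We enlarge the class of admissible $L$ in three steps, each time for all $T>0$.

\smallskip
\emph{Step 1: $L=g(X_T)$, with $g$ continuous and $|g|\leq1$.}
Fix $S,s,K>0$. Since $Z^\ep=W_{T/\ep}(X^\ep)$, Proposition~\ref{prop:key} gives, for $\ep\leq T/S$,
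\[\big|\e[f(Z^\ep)g(X_T)]-\e[f(W_S(X^\ep))g(X_T)]\big|\leq1/K+p(X^\ep,S).\]
By \eqref{eq:assumption} and Lemma~\ref{lem:cont}, we have $W_S(X^\ep)\Rightarrow W_S(\X)$ and $\limsup_\ep p(X^\ep,S)\leq p(\X,S)$. Also, $X_T-X_{S\ep}$ is independent of $W_S(X^\ep)$ and tends to $X_T$ a.s. Every limit point $c$ of $\e[f(Z^\ep)g(X_T)]$ therefore satisfies
\[\big|c-\e f(W_S(\X))\,\e g(X_T)\big|\leq1/K+\p(G_S(\X)\leq s)+\p\Big(\sup_{t<s}\X_t\leq K\Big).\]
Average over $S=e_q$ and let $q\downarrow0$. By Lemma~\ref{lem:xi}, $|c|\leq1/K+\p(\sup_{t<s}\X_t\leq K)$. Letting $s\to\infty$ and then $K\to\infty$ gives $c=0$. Taking $g=1$, we already have $Z^\ep\Rightarrow\xi$.

\smallskip
For an interval $I\subset[0,T)$, define $Z^\ep_I$ like $Z^\ep$ but from the restriction of $X$ to $I$. Since $a_\ep\to0$, \eqref{eq:low} shows that
\begin{equation}\label{eq:local}
d(Z^\ep,Z^\ep_I)\to0\qquad\text{on the event }\Big\{\sup_{t\in[0,T)\setminus I}X_t<M\Big\}.
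\end{equation}

\emph{Step 2: $L$ is a function of $(M,X_T)$.}
By the monotone class theorem, it suffices to take $L=g(X_T)\one_{\{M>u\}}$ with $u\in\R$ and $g$ as in Step~1. Let $\rho=\inf\{t\geq0:X_t>u\}$, so that $\{M>u\}=\{\rho<T\}$. On this event $X_t\leq u<M$ for $t<\rho$, and \eqref{eq:local} allows us to replace $Z^\ep$ by $Z^\ep_{[\rho,T)}$. By the strong Markov property at $\rho$,
\[\e\big[f(Z^\ep_{[\rho,T)})g(X_T);\rho<T\big]=\e\big[\phi_\ep(T-\rho,X_\rho);\rho<T\big],\]
where $\phi_\ep(t,x)=\e[f(Z^\ep_{[0,t)})g(x+X_t)]$. Step~1 gives $\phi_\ep\to0$ pointwise, and bounded convergence yields \eqref{eq:goal}.

\smallskip
\emph{Step 3: general $L$.}
By conditioning we may assume that $L$ is determined by $(X_t)_{t\leq T}$. By density we may then take $L$ to be a bounded function of $X_{t_1},\dots,X_{t_k}$, where $0=t_0<\dots<t_k=T$ and none of $t_1,\dots,t_{k-1}$ is an atom of the law of $\tau$. Let $I_j=[t_{j-1},t_j)$, and let $A_j$ be the event in \eqref{eq:local} for $I=I_j$. The time of supremum is unique, so exactly one $A_j$ occurs a.s. By \eqref{eq:local}, it remains to show that
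\[\e\big[f(Z^\ep_{I_j})\,L\one_{A_j}\big]\to0\qquad\text{for each }j.\]
Condition on the increments of $X$ before $t_{j-1}$ and after $t_j$. Then $L\one_{A_j}$ becomes a bounded function of the supremum and the terminal value of $(X_{t_{j-1}+t}-X_{t_{j-1}})_{t\leq t_j-t_{j-1}}$. This process is independent of the conditioning, and $Z^\ep_{I_j}$ is obtained by zooming in at its supremum. Step~2 and bounded convergence finish the proof.
\end{proof}

\subsection{The discretization error}
Let $M_\ep$ be the maximum of $X$ over $\ep\Z\cap[0,T]$, and let $\tau_\ep$ be the last grid point at which it is attained. The following is \citet[Thm.~5]{Iv}. Its original proof was corrected by \citet[App.~B]{BI}, because a maximum over infinitely many times is not a continuous functional. Here Proposition~\ref{prop:key} supplies the required control. Shifting the grid by a uniform amount, a device also used by \cite{Th}, removes the need for a density of $\tau$.

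\begin{corollary}\label{cor:grid}
In the setting of Theorem~\ref{thm:zoom}, suppose that $A=\{0<\tau<T\}$ has positive probability. Let $U$ be uniform on $(0,1)$ and independent of $\xi$. Then, conditionally on $A$,
\[\Big(\frac{M_\ep-M}{a_\ep},\frac{\tau_\ep-\tau}{\ep}\Big)\Rightarrow\Big(\max_{i\in\Z}\xi_{U+i},\ U+\argmax_{i\in\Z}\xi_{U+i}\Big).\]
\end{corollary}

\begin{proof}
On the time scale of $Z^\ep$ the grid is $U_\ep+\Z$, where $U_\ep$ is the fractional part of $-\tau/\ep$. Take $U$ independent of $X$, and use primes for the objects built from $X'_t=X_{t+U\ep}-X_{U\ep}$, which has the law of $X$. On $A$, the path of $X$ a.s.\ stays below $M$ by a positive margin near the times $0$ and $T$. So on $A$ we have $d(Z'^\ep,Z^\ep)\to0$, and for small $\ep$ we have $\tau'=\tau-U\ep$ and $A'$ occurs. As $\p(A')=\p(A)$, it follows that $\p(A\triangle A')\to0$. The fractional part of $U-\tau/\ep$ is uniform and independent of $X$. Hence, for a bounded continuous $\varphi$ and a test function $f$,
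\[\e[\varphi(U_\ep)f(Z^\ep);A]=\e[\varphi(U'_\ep)f(Z'^\ep);A']=\e\varphi(U)\,\e[f(Z^\ep);A]+o(1).\]
Theorem~\ref{thm:zoom} now shows that $(U_\ep,Z^\ep)\Rightarrow(U,\xi)$ conditionally on $A$.

Almost surely $\xi$ is continuous at each point $U+i$, and its finite values at these points are distinct. The latter is clear for monotone $\X$. Otherwise it holds because the halves of $\xi$ are independent Markov processes whose transition kernels are $h$-transforms of those of $\pm\X$ killed on leaving a half-line \citep[Thm.~3.4]{Be93}, and so have no atoms. By continuous mapping, the claim holds when both maxima are restricted to a finite range $|i|\leq r$, $r\geq1$.

Finally, the last claim of Proposition~\ref{prop:key}, with the limits taken as in Step~1 and after time reversal if $\X$ is decreasing, gives
\[\lim_{S\to\infty}\limsup_{\ep\downarrow0}\p\Big(\sup_{|t|>S}Z^\ep_t>-K\Big)=0\qquad\text{for every }K>0.\]
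These events are open, so the same bound holds for $\xi$. Since $\max(\xi_{U-1},\xi_U)$ is finite, the restriction to $|i|\leq r$ is immaterial with probability close to one when $r$ is large. A possible grid point at $T$ is immaterial too, because $X_T<M$ a.s.\ on $A$.
\end{proof}

For decreasing $\X$ the limiting pair is $(\X_U,U)$, and for increasing $\X$ it has the law of $-(\X_U,U)$.

\subsection{Concluding comments}
The proof of Theorem~\ref{thm:zoom} never uses the Markov property of the conditioned processes, nor any ladder process, local time or renewal function. It also makes no distinction according to whether $0$ is regular for the half-lines. The characterization of the processes that satisfy \eqref{eq:assumption}, given in \citet[Thm.~2]{Iv}, is a separate matter; it is neither used nor reproved here.

\appendix
\section{Proofs of the lemmas in \S\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
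Since $y$ is continuous at $T$, there are increasing homeomorphisms $\lambda_n:[0,T]\to[0,T_n]$ such that $\lambda_n\to\mathrm{id}$ and $y^n\circ\lambda_n\to y$ uniformly. In particular the suprema converge. Write $G=G_T(y)$ and $G_n=G_{T_n}(y^n)$. By uniqueness and compactness, the supremum of $y$ over $[0,T)$ with any neighbourhood of $G$ removed is strictly less than $\overline y_T$. Hence $G_n\to G$.

The map $t\mapsto\lambda_n(G+t)-G_n$ takes $[-G,T-G)$ onto $[-G_n,T_n-G_n)$. Extend it to $\R$ with slope one. These maps converge uniformly to the identity, and $W_{T_n}(y^n)$ composed with them converges to $W_T(y)$ uniformly in the metric $\varrho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:xi}]
Write $W=W_{e_q}(\X)$. Then $(W_t)_{t\geq0}$ is the post-supremum process of $\X$ on $[0,e_q)$. By time reversal, $(-W_{(-t)-})_{t\geq0}$ has the law of the post-infimum process. As $q\downarrow0$, their laws converge to $\widehat\p^\downarrow$ and $\widehat\p^\uparrow$ by definition. Joining two one-sided paths at time $0$ is continuous, since their time changes can be joined as well. So it suffices to know that the two halves of $W$ are independent.

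This is the classical splitting at the maximum \citep{GP}, and it can be seen as follows. Let $R_k=\X_{kh}$ and $N=\lfloor e_q/h\rfloor$. The event $\{\sigma_{j+k}=j\}$ is the intersection of a condition on the first $j$ increments with a condition on the next $k$. The weight $\p(N=j+k)$ is proportional to $e^{-qhj}e^{-qhk}$. Hence $(V^N_i)_{i<0}$ and $(V^N_i)_{i\geq0}$ are independent. As $h\downarrow0$, Lemma~\ref{lem:cont} gives $V^N_{\lfloor t/h\rfloor}\to W_t$ a.s.\ for all but countably many $t$, so the independence passes to the limit.
\end{proof}

\end{document}
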